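\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\title{Gerbe Symmetries and Courant Algebroids via Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Collier's theorem that the Lie 2-algebra of infinitesimal symmetries of a gerbe with connective structure is equivalent to the Lie 2-algebra of its Courant algebroid. The Cartan calculus that normally goes into the comparison is replaced by one observation: a local operator whose values are all locally constant is zero.
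\end{abstract}

\section{Introduction}

A Dixmier--Douady gerbe $\G$ with connective structure $\A$ over a manifold $M$ determines an exact Courant algebroid $E$ \cite{H}, and the sections of $E$ generate a 2-term $L_\infty$-algebra $L_E$ \cite{RW,R}. \v{S}evera \cite{S} suggested that $E$ should describe the infinitesimal symmetries of the gerbe. Collier \cite{C} made this precise. From \v{C}ech data $(g_{ijk},A_{ij})$ for $(\G,\A)$ he built a strict 2-term $L_\infty$-algebra $L_{(g,A)}$ of connective symmetries, and the theorem that concludes \cite[\S12]{C} gives an equivalence
\begin{equation}\label{intro map}
\Phi:L_E\longrightarrow L_{(g,A)}.
\end{equation}
This paper gives a new proof of that theorem.

The result has been revisited several times. Fiorenza, Rogers and Schreiber \cite{FRS} fit it into a diagram that also contains the Lie 2-algebra of observables of a closed 3-form. Djounvouna and Krepski \cite{DK} prove a version for bundle gerbes by choosing a curving and constructing an invertible butterfly. Bunk, M\"uller, Nuiten and Szabo \cite{BMNS} recover it as an example in the deformation theory of derived stacks. In the direct approaches of \cite{C} and \cite{DK}, the work lies in checking that the comparison respects brackets and Jacobiators. Both treat this as a calculation with differential forms, and neither prints the Jacobiator calculation.

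To see what is at stake, compare with a circle bundle. Sections of its Atiyah algebroid are invariant vector fields on the total space, and the two brackets are equal. For a gerbe, the Courant bracket of two sections is only isomorphic to their bracket as symmetries, and these isomorphisms must be coherent. We show that coherence is automatic. An automorphism of a connective symmetry is a locally constant function, so any failure of coherence is locally constant. The failure also depends locally on the sections involved, so a cut-off function shows that it is zero. The same argument handles the compatibility of the brackets on overlaps. We never evaluate the Jacobiator, and we need neither a curving nor a good cover.

The formulas for $\Phi$ are Collier's, and the antisymmetric pairing that enters them goes back to Courant \cite{Co}. That the failure of coherence is a cycle is the usual first step of obstruction theory for Lie 2-algebras (compare \cite{BC}), and the cut-off lemma is elementary. Our contribution is to combine these two facts so that the verification disappears.

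In \S\ref{lifts} and \S\ref{courant} we define the two algebras, and in \S\ref{main} we prove the theorem. The proof does not use the appendix. There we check the two classical properties of $L_E$ on which it relies, match $E$ with the stack-theoretic construction of \cite{C}, and discuss strict invertibility.

\begin{rem}
In \cite{C} the map (\ref{intro map}) is called an isomorphism. Its underlying chain map is in general not surjective, and the word is understood to mean quasi-isomorphism, as in \cite{DK}. We prove this statement for every $M$ and every cover. For completeness, Proposition \ref{strict} deduces an isomorphism in the strict sense whenever $\dim M>0$ and the cover is countable. The results of \cite{C} on one-parameter families of symmetries are separate, and we do not treat them.
\end{rem}

\section{\label{lifts}Connective lifts in the \v{C}ech picture}

We begin with the algebra. A \emph{2-term $L_\infty$-algebra} \cite{BC} is a complex $d:W_1\to W_0$ with an antisymmetric bracket $W_0\times W_0\to W_0$, a bracket $W_0\times W_1\to W_1$, and an antisymmetric trilinear \emph{Jacobiator} $J:W_0^3\to W_1$. Of its axioms we need only
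\begin{equation}\label{axioms}
d[x,h]=[x,dh],\qquad dJ(x,y,z)=\cyc[x,[y,z]],
\end{equation}
where $x,y,z\in W_0$, $h\in W_1$, and the sum runs over cyclic permutations of $x,y,z$. The algebra is \emph{strict} if $J=0$, that is, if it is a differential graded Lie algebra in degrees $0$ and $1$.

\begin{definition}[\cite{BC}]
Let $W$ and $V$ be 2-term $L_\infty$-algebras, where $V$ is strict and has differential $\partial$. A \emph{homomorphism} $W\to V$ is a chain map $\phi$ together with an antisymmetric bilinear map $\phi_2:W_0\times W_0\to V_1$ such that
\begin{align}
\partial\phi_2(x,y)&=\phi[x,y]-[\phi x,\phi y],\label{H1}\\
\phi_2(x,dh)&=\phi[x,h]-[\phi x,\phi h],\label{H2}\\
\phi J(x,y,z)&=\cyc\big([\phi x,\phi_2(y,z)]+\phi_2(x,[y,z])\big).\label{H3}
\end{align}
It is an \emph{equivalence}, or \emph{quasi-isomorphism}, if $\phi$ is an isomorphism on homology.
\end{definition}

\begin{notation}
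Fix an open cover $\{U_i\}$ of $M$. We write $C^p(\Omega^q)$ for the \v{C}ech $p$-cochains with values in $q$-forms, and $\delta$ for the coboundary. Thus $(\delta u)_{ij}=u_j-u_i$ and $(\delta f)_{ijk}=f_{jk}-f_{ik}+f_{ij}$. The operators $d$, $\iota_\xi$ and $\Lie_\xi$ act componentwise and commute with $\delta$. We identify the Lie algebra of the circle with $\R$, so that $d\log g$ is a real form.
\end{notation}

\v{C}ech data for a gerbe with connective structure consist of a circle-valued 2-cocycle $g=\{g_{ijk}\}$ and a cochain $A\in C^1(\Omega^1)$ with $\delta A=d\log g$. We fix such data.

\begin{definition}[\cite{C}]
A \emph{connective lift} of a vector field $\xi$ is a triple $(\xi,f,a)$, with $f\in C^1(\Omega^0)$ and $a\in C^0(\Omega^1)$, such that
\begin{equation}\label{lift}
\delta f=\iota_\xi d\log g,\qquad df-\delta a=\Lie_\xi A.
\end{equation}
Let $V_0$ be the vector space of all connective lifts, and let $V_1=C^0(\Omega^0)$. The algebra $L_{(g,A)}$ is the complex $\partial:V_1\to V_0$ with the operations
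\begin{align*}
\partial u&=(0,\delta u,du),\\
[(\xi,f,a),(\eta,f',b)]&=([\xi,\eta],\ \Lie_\xi f'-\Lie_\eta f,\ \Lie_\xi b-\Lie_\eta a),\\
[(\xi,f,a),u]&=\Lie_\xi u.
\end{align*}
\end{definition}

\begin{proposition}
$L_{(g,A)}$ is a strict 2-term $L_\infty$-algebra.
\end{proposition}

\begin{proof}
The bracket on triples is that of the semidirect product of vector fields with $C^1(\Omega^0)\oplus C^0(\Omega^1)$. The left sides of (\ref{lift}) commute with Lie derivatives. The right sides are locally the Lie derivatives of $\log g$ and $A$, so each is a function $c(\xi)$ with $c([\xi,\eta])=\Lie_\xi c(\eta)-\Lie_\eta c(\xi)$. Hence $V_0$ is a Lie subalgebra, and $V_1$ is a module for it. The map $\partial$ lands in $V_0$ and is equivariant, and its image acts trivially on $V_1$.
\end{proof}

\section{\label{courant}The Courant algebroid}

For sections $x=\xi+a$ and $y=\eta+b$ of $TM\oplus T^*M$, put
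\[
\langle x,y\rangle=\tfrac12(\iota_\xi b+\iota_\eta a),\qquad
\omega(x,y)=\tfrac12(\iota_\xi b-\iota_\eta a).
\]
The \emph{Courant bracket} is
\begin{equation}\label{bracket}
[x,y]=[\xi,\eta]+\Lie_\xi b-\Lie_\eta a-d\omega(x,y).
\end{equation}
The bracket and the symmetric pairing are invariant under $\xi+a\mapsto\xi+a+\iota_\xi B$ for every closed 2-form $B$. Gluing with the closed forms $-dA_{ij}$ therefore produces a Courant algebroid $E$ over $M$ \cite{H}, with
\begin{equation}\label{sections}
\Gamma(E)=\{(\xi,a):\ a\in C^0(\Omega^1),\ \delta a=-\iota_\xi dA\}.
\end{equation}
Its bracket and pairing are computed on each $U_i$ by the formulas above. The functions $\omega(\xi+a_i,\eta+b_i)$ need not agree on overlaps. They form a cochain, which we denote by $\omega(x,y)\in C^0(\Omega^0)$.

\begin{definition}[\cite{RW,R}]
$L_E$ is the 2-term $L_\infty$-algebra with $W_0=\Gamma(E)$, $W_1=C^\infty(M)$, differential $h\mapsto(0,dh)$, the Courant bracket on $W_0$, and
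\[
[(\xi,a),h]=\tfrac12\Lie_\xi h,\qquad
J(x,y,z)=-\tfrac13\cyc\langle[x,y],z\rangle .
\]
\end{definition}

The \emph{horizontal lift} of $\xi$ is the cochain $f=\iota_\xi A$, which solves the first equation in (\ref{lift}). For this $f$, Cartan's formula turns the second equation into $\delta a=-\iota_\xi dA$. Hence
\begin{equation}\label{phi0}
\phi(\xi,a)=(\xi,\iota_\xi A,a)
\end{equation}
is a bijection from $\Gamma(E)$ onto the set of connective lifts that extend horizontal lifts. This is Collier's description of $E$ by symmetries.

\begin{rem}
We have corrected three slips in the formulas of \cite{C}. The term $\Lie_\xi A$ in (\ref{lift}) has the sign derived and used there, rather than the sign first displayed. The middle entry of $\partial u$ must then be $u_j-u_i$ for $\partial u$ to lie in $V_0$. The factor $\frac13$ in $J$ occurs only once, as (\ref{axioms}) requires.
\end{rem}

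\section{\label{main}Local operators and the equivalence}

Let $U\subset M$ be open. We call a linear map $R:\Gamma(E)\to C^\infty(U)$ \emph{local} if, whenever $x$ vanishes on an open set $O$, the function $Rx$ vanishes on $O\cap U$. Every differential operator is local.

\begin{lemma}\label{local}
If $R$ is local and $Rx$ is locally constant for every $x$, then $R=0$.
\end{lemma}

\begin{proof}
If $\dim M=0$ then $\Gamma(E)=0$. Otherwise, given $p\in U$, choose $q\neq p$ in the same component of $U$. Choose $\chi\in C^\infty(M)$ equal to $1$ near $p$ and to $0$ near $q$. Then
\[
(Rx)(p)=R(\chi x)(p)=R(\chi x)(q)=0.\qedhere
\]
\end{proof}

\begin{theorem}[Collier]\label{theorem}
Define $\phi$ by (\ref{phi0}) in degree $0$ and by $\phi h=\{h|_{U_i}\}$ in degree $1$, and put $\phi_2=-\omega$. Then $\Phi=(\phi,\phi_2)$ is an equivalence of 2-term $L_\infty$-algebras
\[
\Phi:L_E\longrightarrow L_{(g,A)}.
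\]
\end{theorem}

\begin{proof}
Since $\partial\phi h=(0,0,dh)=\phi\,dh$, the map $\phi$ is a chain map. Equation (\ref{H2}) reads $-\frac12\Lie_\xi h=\frac12\Lie_\xi h-\Lie_\xi h$, so it holds.

\smallskip
\emph{Equation (\ref{H1}).} Both sides lie in $V_0$. Their vector field components are zero, and their 1-form components agree by the definition (\ref{bracket}) of the Courant bracket. The difference is therefore a connective lift of the form $(0,r,0)$, and (\ref{lift}) gives $dr_{ij}=0$. For fixed $y$, each $r_{ij}$ is a differential operator in $x$. By Lemma \ref{local}, $r=0$.

\smallskip
\emph{Equation (\ref{H3}).} By (\ref{H1}) and the equivariance of $\partial$,
\[
\partial\big([\phi x,\phi_2(y,z)]+\phi_2(x,[y,z])\big)
=\phi[x,[y,z]]-[\phi x,[\phi y,\phi z]].
\]
Sum over cyclic permutations. The last term drops out because $V_0$ is a Lie algebra, and by (\ref{axioms}) what remains is $\phi\,dJ(x,y,z)=\partial\phi J(x,y,z)$. So the difference $u\in V_1$ of the two sides of (\ref{H3}) satisfies $\partial u=0$, and in particular $du_i=0$. For fixed $y$ and $z$, each $u_i$ is a differential operator in $x$. By Lemma \ref{local}, $u=0$.

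\smallskip
\emph{Homology.} Since $\phi$ is injective, it suffices to show that its cokernel is acyclic, that is, that $\partial:V_1/\phi W_1\to V_0/\phi W_0$ is bijective. If $\partial u=(0,\delta u,du)$ lies in $\phi W_0$, then $\delta u=0$, so $u\in\phi W_1$. This gives injectivity.

For surjectivity, let $v=(\xi,f,a)\in V_0$. The cochain $e=f-\iota_\xi A$ satisfies $\delta e=0$. If $\{\rho_k\}$ is a partition of unity subordinate to the cover, then $u_j=\sum_k\rho_ke_{kj}$ satisfies $\delta u=e$. The middle entry of $v-\partial u$ is now $\iota_\xi A$, so $v-\partial u\in\phi W_0$.
\end{proof}

\begin{rem}
Lemma \ref{local} also shows that $-\omega$ is the only bidifferential operator $\phi_2$ satisfying (\ref{H1}), since the difference of two solutions has locally constant values.
\end{rem}

\appendix
\section{Appendix}

\subsection{The classical identities}

The statement of Theorem \ref{theorem} presupposes that $L_E$ is a 2-term $L_\infty$-algebra. The proof used only that the operations are well defined and satisfy (\ref{axioms}). These facts are standard \cite{Co,H,RW}, and we include their verification so that nothing rests on a citation.

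For a closed 2-form $B$, adding $\iota_\xi B$ to $x$ and $\iota_\eta B$ to $y$ leaves $\langle x,y\rangle$ unchanged. It changes $[x,y]$ by
\[
\Lie_\xi\iota_\eta B-\Lie_\eta\iota_\xi B+d\iota_\eta\iota_\xi B
=\Lie_\xi\iota_\eta B-\iota_\eta\Lie_\xi B=\iota_{[\xi,\eta]}B.
\]
So the operations glue, and (\ref{axioms}) may be checked in $TU_i\oplus T^*U_i$. For a 1-form $c$ we have $[\xi,c]=\Lie_\xi c-\frac12d\iota_\xi c$, and taking $c=dh$ gives the first identity.

Both sides of the second identity are trilinear and antisymmetric. They vanish on three vector fields, and also when at least two arguments are 1-forms. For the remaining case $(\xi,\eta,c)$, put $P=\iota_{[\xi,\eta]}c$ and $Q=\Lie_\xi\iota_\eta c-\Lie_\eta\iota_\xi c$, so that $\iota_\eta\Lie_\xi c-\iota_\xi\Lie_\eta c=Q-2P$. Then
\begin{align*}
-6J(\xi,\eta,c)&=P+\iota_\xi[\eta,c]-\iota_\eta[\xi,c]=3P-\tfrac32Q,\\
[\xi,[\eta,c]]-[\eta,[\xi,c]]-[[\xi,\eta],c]
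&=-\tfrac14dQ+\tfrac12d(Q-2P)+\tfrac12dP .
\end{align*}
The second line equals $d(\frac14Q-\frac12P)=dJ(\xi,\eta,c)$.

\subsection{Gerbes as sheaves of groupoids}

In \cite{C} the module $\Gamma(E)$ is first defined without \v{C}ech data. We recall why that definition agrees with (\ref{sections}), following \cite[\S12]{C} in substance.

A connective structure \cite{Br} assigns to each local object $Q$ of $\G$ a torsor $\A(Q)$ for 1-forms, on which an automorphism $k$ of $Q$ acts by $-d\log k$. The horizontal lift of $\xi$ assigns to $Q$ the torsor for functions generated by symbols $\iota_\xi[\mu]$, where $\mu$ is a local section of $\A(Q)$, subject to $\iota_\xi[\mu+\alpha]=\iota_\xi[\mu]+\iota_\xi\alpha$. A connective extension of this lift assigns to each $\mu$ a connection $\Theta_\mu$ on that torsor, compatibly with isomorphisms and restrictions, so that $\Theta_{\mu+\alpha}=\Theta_\mu-\Lie_\xi\alpha$. Here a connection sends sections $s$ to 1-forms and satisfies $\Theta_\mu(s+h)=\Theta_\mu(s)+dh$.

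A connection is determined by its value on one section, and that value is arbitrary. So $\Theta$ amounts to a rule $a(\mu)=\Theta_\mu(\iota_\xi[\mu])$, compatible with isomorphisms and restrictions, such that
\[
a(\mu+\alpha)=a(\mu)-\iota_\xi d\alpha .
\]
The \v{C}ech data come from objects $Q_i$, isomorphisms $s_{ij}:Q_i\to Q_j$, and sections $\mu_i$ of $\A(Q_i)$ with $\mu_j=(s_{ij})_*\mu_i+A_{ij}$. Hence the forms $a_i=a(\mu_i)$ satisfy (\ref{sections}).

Conversely, let $(\xi,a)$ be as in (\ref{sections}). Locally, every section $\mu$ of $\A(Q)$ satisfies $t_*\mu=\mu_i+\alpha$ for some isomorphism $t:Q\to Q_i$, and we are forced to put $a(\mu)=a_i-\iota_\xi d\alpha$. Changing $t$ changes $\alpha$ by a closed form. Replacing $t$ by $s_{ij}t$ replaces $(a_i,\alpha)$ by $(a_j,\alpha-A_{ij})$. Neither change affects $a(\mu)$, so the rule is well defined.

The module structure, pairing and bracket of \cite{C} are the standard ones applied to $\xi+a(\mu)$. This bijection therefore preserves them.

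\subsection{Strict invertibility}

A homomorphism is invertible exactly when its chain map is bijective. A strict isomorphism $L_E\cong L_{(g,A)}$ need not exist: for a point covered by two sets, $\dim W_1=1$ and $\dim V_1=2$. In the usual situation there is one, although it is not canonical. The principle that the rank of the differential is the only obstruction is van Helden's \cite{vH}.

\begin{proposition}\label{strict}
If $\dim M>0$ and the cover is countable, then there is an invertible homomorphism $L_E\to L_{(g,A)}$ whose chain map is homotopic to $\phi$.
\end{proposition}

\begin{proof}
Choose decompositions $W_1=\ker d\oplus K$, $W_0=dK\oplus H$ and $V_1=\ker\partial\oplus K'$. By Theorem \ref{theorem}, $\ker\partial=\phi(\ker d)$ and $V_0=\partial K'\oplus\phi H$.

Both $K$ and $K'$ have dimension $2^{\aleph_0}$. Indeed, $W_1$ and $V_1$ have that cardinality, and if $dh\neq0$ then the functions $e^{th}$, $t>0$, are linearly independent modulo locally constant functions. Choose a linear bijection $\lambda:K\to K'$. Define $\theta:W_0\to V_1$ by $\theta|_H=0$ and $\theta(dk)=\lambda k-\phi k$ for $k\in K$.

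The chain map $\psi=\phi+\partial\theta+\theta d$ equals $\phi$ on $\ker d$ and on $H$. It sends $k$ to $\lambda k$ and $dk$ to $\partial\lambda k$, so it is bijective. Put
\[
\psi_2(x,y)=\phi_2(x,y)+\theta[x,y]-\Lie_\xi\theta y+\Lie_\eta\theta x .
\]
Elements of $\partial V_1$ commute with one another and act trivially on $V_1$. Hence passing from $(\phi,\phi_2)$ to $(\psi,\psi_2)$ adds
\[
\partial\big(\theta[x,y]-\Lie_\xi\theta y+\Lie_\eta\theta x\big)
\]
to both sides of (\ref{H1}), and adds $\theta d[x,h]-\Lie_\xi\theta dh$ to both sides of (\ref{H2}). In (\ref{H3}) it adds $\theta dJ(x,y,z)$ on the left. With $\zeta$ the vector field of $z$, it adds on the right
\[
\cyc\big(\theta[x,[y,z]]+(\Lie_{[\eta,\zeta]}-[\Lie_\eta,\Lie_\zeta])\theta x\big)=\theta dJ(x,y,z).
\]
So $(\psi,\psi_2)$ is a homomorphism.
\end{proof}

\end{document}
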